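\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Efficient Pareto Improvements from Few Demand Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finite demand data tell a planner which allocations might be efficient. We ask how much data she needs to find one that must be. In any convex economy with $n$ consumers and $m$ goods, it suffices to observe each consumer on a number of adaptively chosen budgets that is polynomial in $m$ and $\log(n/\eps)$. The planner can then name a feasible allocation that, for every convex rationalization of the data, wastes at most a fraction $\eps$ of resources and leaves each consumer as well off as with a fraction $1-\eps$ of his status quo bundle. Income effects are unrestricted, and the technology may be unknown. In contrast, budgets that are fixed in advance must be exponentially many, and no bounded number of observations can measure the waste in the status quo.
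\end{abstract}

\section{Introduction}

Suppose that a planner wishes to reform an economy. She would like to reach an efficient allocation without hurting anyone, but she does not know the consumers' preferences. She can only offer a consumer a budget and record what he buys. How many observations does she need before she can name a reform and be sure that it works?

\citet{ce} determine what such a planner can conclude from a given dataset. They characterize the allocations that are Pareto optimal for \emph{some} monotone convex preferences consistent with the data, and they bound Debreu's coefficient of resource utilization. As the main limitation of their approach, they point to the multiplicity of rationalizing preferences. An allocation that passes their test may be very wasteful under the true ones.

Our main result removes this indeterminacy with a small amount of well-chosen data. We give a procedure that observes each of $n$ consumers on a number of budgets polynomial in the number of goods $m$ and in $\log(n/\eps)$. It returns a feasible allocation with two guarantees, both valid for \emph{every} convex economy consistent with the observations. Debreu's coefficient is at least $1-\eps$, and each consumer likes his bundle at least as much as $1-\eps$ times his status quo bundle. Preferences need only be continuous, monotone and convex. The bound involves no curvature, Lipschitz constant or other parameter of tastes.

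There are two obvious ways to seek such a result, and both run into obstacles. The first is to recover the indifference surfaces through the status quo and then solve a convex program. But these surfaces are not determined even by the entire demand function \citep{mas77}, and we show that no bounded number of observations can estimate how inefficient the status quo is. The second is to look for a Walrasian equilibrium, taking the status quo as the endowment. But no process guided by excess demand finds one in polynomially many steps \citep{py}.

Our procedure does neither. The planner keeps track of the allocations that, as far as she knows, could dominate the current one. She moves the economy toward the center of this set, and stops as soon as some consumer would rather go no further. Nobody has been hurt. Moreover, the consumer who stopped the move now likes his bundle at least as much as his part of the center, so a constant fraction of the candidates has been eliminated. Progress is therefore geometric, however short the move. This argument needs a number of steps proportional to $n$. Most of our work goes into letting many consumers stop at once, which makes the dependence on $n$ polylogarithmic.

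We also show that adaptivity is essential. With budgets fixed in advance, even two consumers require $(c/\eps)^{m-1}$ observations, for a constant $c>0$. With adaptive budgets, our dependence on $m$ and $\log(1/\eps)$ is optimal up to a polynomial.

\paragraph{Related Literature.}
Welfare analysis from finite data starts with \citet{afriat} and \citet{varian}, and \citet{ce} extend it to collective comparisons. \citet{mas78} and \citet{kmp} show that, under a Lipschitz condition on preferences, increasingly dense data eventually reveal any strict comparison. \citet{balcan} learn utilities from polynomially many demand queries within parametric families. We need neither kind of assumption, because we do not learn preferences.

The search for an efficient allocation by a planner who questions agents goes back to \citet{lange}. \citet{malinvaud} asked that a planning procedure be feasible, monotone and convergent. The procedure of \citet{ddvp} and the exchange processes of \citet{uzawa} and \citet{smale} converge to a Pareto optimum in the limit. So does the negotiation method of \citet{ehtamo} under suitable assumptions; like ours, it advances along a line only as far as all parties agree. \citet{gupta} prove asymptotic convergence of a mediation scheme that uses only gradient directions, for smooth and strongly convex costs.

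Polynomial bounds on the number of demand queries are known under quasilinear utility \citep{plw,jmt} and under gross substitutes \citep{bgh}. \citet{afsz} solve Lipschitz variational inequalities with logarithmic dependence on accuracy under the Minty condition, which for an economy is a form of the weak axiom for aggregate excess demand. These papers compute equilibria or welfare maxima, which is more than we ask, in restricted economies. To our knowledge, no polynomial bound for reaching an efficient Pareto improvement was known for general convex preferences, even with two consumers.

The proofs borrow several tools. Cutting through a center of gravity is due to \citet{levin} and \citet{newman}, and extracting a convex combination from a cutting-plane run is as in \citet{nor}. For large economies we use the symmetrized regions of \citet{macbeath}, the exponential distributions of \citet{foley}, and the weight-doubling argument of \citet{clarkson}. The use of weights to remove a dependence on the number of participants is in the spirit of \citet{ls}.

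\section{The model}

\paragraph{Basic definitions and notation.}
There are $m\geq 2$ goods and $n\geq1$ consumers. We write $\one$ for a vector of ones, $|\cdot|$ for the Euclidean norm, and $\Delta$ for the unit simplex in $\R^m$. The relation $z\gg z'$ means strict inequality in every coordinate. A utility $u:\R^m_+\to\R$ is \emph{admissible} if it is continuous, quasiconcave and nondecreasing, and $u(z)>u(z')$ whenever $z\gg z'$. Each consumer $i$ has an admissible utility $u_i$. Throughout, $0<\eps\leq 1/2$ and $L=\log(mn/\eps)$.

\paragraph{Definitions from welfare economics.}
The set of aggregate bundles that the economy can supply is $\Omega\subseteq\R^m_+$. It is compact and convex, and it has \emph{free disposal}: $0\leq\omega'\leq\omega\in\Omega$ implies $\omega'\in\Omega$. We assume that
\[
\tfrac1m\one\in\Omega\subseteq[0,1]^m .
\]
This holds if each good is measured as a fraction of the most that can be supplied of it. An exchange economy has $\Omega=[0,1]^m$. The set of \emph{feasible} allocations is $F=\{z\in\R^{mn}_+:\sum_i z_i\in\Omega\}$.

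An allocation $z$ \emph{weakly dominates} $y$ if $u_i(z_i)\geq u_i(y_i)$ for all $i$. Following \citet{debreu}, the \emph{coefficient of resource utilization} of $y$ is
\[
\rho(y)=\inf\{r\geq 0:\text{ some } z\in rF \text{ weakly dominates } y\}.
\]
The planner is given a feasible \emph{status quo} $x$. An \emph{$\eps$-solution} is a feasible allocation $y$ that weakly dominates $(1-\eps)x$ and has $\rho(y)\geq1-\eps$.

\paragraph{Data and procedures.}
In a \emph{demand experiment}, the planner names a consumer $i$, prices $p\gg0$ and an income $I>0$. She observes a maximizer $d$ of $u_i$ on $\{z\in\R^m_+:p\cdot z\leq I\}$. Monotonicity gives
\begin{equation}\label{eq:rp}
p\cdot d=I,\qquad\text{and}\qquad u_i(z)\geq u_i(d)\ \Longrightarrow\ p\cdot z\geq I .
\end{equation}
In a \emph{supply experiment}, she names $p\gg0$ and observes a maximizer of $p\cdot\omega$ on $\Omega$. Ties are broken arbitrarily.

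A \emph{procedure} is a deterministic rule that chooses each experiment in the light of the earlier answers, and finally returns an allocation. It is \emph{nonadaptive} if the experiments do not depend on the answers. An economy \emph{rationalizes} the data if every recorded answer is a maximizer in that economy. Any such economy could have produced the same run. So a procedure that always returns an $\eps$-solution returns one that is valid for all admissible rationalizations at once.

\section{Results}\label{sec:results}

We first describe what a few experiments can establish about one consumer, and then turn to the economy as a whole. The proofs are in Section~\ref{sec:proofs}.

\subsection{Individual welfare}

A consumer holds $y$, and the planner considers moving him toward $c$. She may be unable to learn which of the two he prefers. But if she stops at his favorite point on the segment, he is no worse off than at $y$, and his new upper contour set lies in a half-space whose boundary passes through $c$. Our first result obtains both conclusions from demand data, in exchange for a tiny subsidy.

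\begin{proposition}\label{prop:probe}
Let $0<\sigma\leq1\leq R$ and $y,c\in[0,R]^m$. With $O(m\log(mR/\sigma))$ demand experiments on a consumer with admissible utility $u$, the planner can find $t\in[0,1]$ and $g\gg0$ such that
\begin{enumerate}
\item[(a)] $u\big(y+t'(c-y)+\sigma\one\big)\geq u(y)$ for all $t'\in[0,t]$;
\item[(b)] $g\cdot z\geq g\cdot c$ whenever $u(z)\geq u\big(y+t(c-y)+\sigma\one\big)$.
\end{enumerate}
\end{proposition}

We call this a \emph{probe} from $y$ toward $c$, with \emph{step} $t$ and \emph{cut} $\{z:g\cdot z\geq g\cdot c\}$.

\subsection{Collective welfare}

The following is our main result.

\begin{theorem}\label{thm:main}
There is a procedure that, knowing only $m$, $n$, $\eps$ and $x$, returns an $\eps$-solution $y$ in every economy. It makes
\[
O\big(m^{15}\log^5(mn/\eps)\big)
\]
demand experiments on each consumer, and obeys the same bound for supply experiments. It also returns prices $p\in\Delta$ such that
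\begin{equation}\label{eq:support}
\sum_{i=1}^n p\cdot z_i\geq(1-\eps)\max_{\omega\in\Omega}p\cdot\omega
\quad\text{for every $z$ that weakly dominates $y$.}
\end{equation}
The procedure goes from $(1-\eps)x$ to $y$ through a sequence of feasible allocations, each of which weakly dominates the one before.
\end{theorem}

Condition~\eqref{eq:support} says that $p$ approximately supports $y$, as in the second welfare theorem. It implies $\rho(y)\geq1-\eps$. We have not tried to optimize the exponents.

When there are few consumers and the feasible set is known, a simpler procedure has a better bound. It works for any convex constraints on allocations.

\begin{theorem}\label{thm:simple}
Let the feasible set be any compact convex $F\subseteq[0,1]^{mn}$ that has free disposal, contains $\frac1{mn}\one$, and is known to the planner. There is a procedure that returns an $\eps$-solution after $O\big(nm^2\log^2(mn/\eps)\big)$ demand experiments on each consumer.
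\end{theorem}

Theorem~\ref{thm:simple} covers public goods: let $F$ require that each consumer's use of a public good be at most the amount produced.

The procedure behind Theorem~\ref{thm:simple} is the one described in the introduction. Each step ends with a cut for one consumer. To prove Theorem~\ref{thm:main}, we let a whole group of consumers stop at their favorite points, while the others adjust their trades to keep the allocation feasible. Each consumer's trades are confined to a ball whose radius is his \emph{weight}, so a group of small weight creates a small imbalance. If the others can absorb such imbalances, we obtain cuts for a group of substantial weight. If they cannot, we double the weights of those who are held back by their balls, and we show that this happens rarely.

\section{Lower bounds}

Theorems~\ref{thm:main} and~\ref{thm:simple} rely on choosing each budget in the light of earlier answers. A dataset designed in advance cannot do the same job unless it is exponentially large.

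\begin{theorem}\label{thm:lower}
Consider exchange economies with two consumers and $x_1=x_2=\frac12\one$, and let $\eps\leq1/144$. Suppose that a procedure makes at most $T$ demand experiments in all, and returns an $\eps$-solution for all concave admissible utilities. Then
\[
T\geq\frac{m-1}{\log m}\,\log\frac1{96\eps}.
\]
If the procedure is nonadaptive, then $T\geq(96\eps)^{-(m-1)}$.
\end{theorem}

\section{Measuring inefficiency}

The planner of Theorem~\ref{thm:main} removes almost all the waste in the status quo. One might expect her to learn along the way how much waste there was. In general she cannot, however the budgets are chosen.

\begin{theorem}\label{thm:measure}
For every $T$ there is an exchange economy with two goods, two consumers and a status quo $x$ that has the following property. Any $T$ observations generated by the economy are also rationalized by admissible utilities under which $\rho(x)$ is larger by at least $1/200$.
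\end{theorem}

Thus no bounds on Debreu's coefficient at a \emph{given} allocation can converge uniformly over convex preferences as the dataset grows. At an allocation that the planner is free to choose, Theorem~\ref{thm:main} pins the coefficient down to within $\eps$ with polylogarithmically many observations in $1/\eps$.

\section{Remarks}

The factor $1-\eps$ on the status quo pays for the subsidies in Proposition~\ref{prop:probe}. If $x\in(1-\eps)F$, we may apply the theorems to $x/(1-\eps)$ and obtain an allocation that weakly dominates $x$ itself. The status quo may also be any benchmark that the planner regards as fair, such as equal division.

Our model has some limits. Budgets are personalized, and they may contain bundles that the economy could not supply. Answers are exact and sincere; we do not study incentives. We count observations, and make no claim about the planner's computations. Finally, there is a polynomial gap between our upper and lower bounds, and we do not know whether the dependence on $n$ can be removed altogether.

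\section{Proofs}\label{sec:proofs}

We use \emph{Gr\"unbaum's inequality}: if a probability measure on a Euclidean space has a log-concave density, then every open half-space whose boundary contains the mean has probability at least $1/e$. See \citet{grunbaum} for uniform measures on convex bodies, and \citet{cn} or \citet{lv} for the general case. Note that $\log(1-1/e)<-1/3$.

\subsection{Proof of Proposition~\ref{prop:probe}}

\begin{lemma}\label{lem:search}
Let $C\subseteq\R^m$ be compact and convex, let $I(q)=\max_{z\in C}q\cdot z$, and let $0<\eta\leq1\leq M$. Suppose that an experiment at any $p\gg0$ in $\Delta$ returns a vector $d$ with $p\cdot d\leq I(p)$, and with $q\cdot d\geq I(q)-M$ for all $q\in\Delta$. Then $O(m\log(2M/\eta))$ experiments yield a convex combination $\bar d$ of the answers, and a point $z\in C$, with $\bar d\leq z+\eta\one$.
\end{lemma}

\begin{proof}
Given answers $d^1,\dots,d^k$, define the concave function $\phi_k(q)=\min_{l\leq k}q\cdot d^l-I(q)$ and the convex set $Q_k=\{q\in\Delta:\phi_k(q)>0\}$. Put $Q_0=\Delta$ and $\alpha=\eta/(\eta+M)$. As long as $\vol Q_k\geq\alpha^{m-1}\vol\Delta$, run the next experiment at the centroid of $Q_k$, which is strictly positive. This point is not in $Q_{k+1}$, so $\vol Q_{k+1}\leq(1-1/e)\vol Q_k$ by Gr\"unbaum's inequality. We therefore stop after $O(m\log(1/\alpha))$ experiments.

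When we stop, $\phi_k\leq\eta$ on $\Delta$. For if $\phi_k(q)>\eta$, then concavity and $\phi_k\geq-M$ would place $(1-\alpha)q+\alpha\Delta$ inside $Q_k$. Now $\phi_k(q)$ is the minimum of $q\cdot(\bar d-z)$ over convex combinations $\bar d$ and points $z\in C$. The minimax theorem gives $\bar d$ and $z$ with $q\cdot(\bar d-z)\leq\eta$ for all $q\in\Delta$.
\end{proof}

To prove the proposition, set
\[
r=\frac\sigma2,\qquad \kappa=\frac{r}{2mR},\qquad \eta=\frac{r\kappa^2}{2\sqrt m}.
\]
Let $C$ be the set of points within Euclidean distance $r$ of the segment $[y,c]$, so that $I(p)=\max\{p\cdot y,p\cdot c\}+r|p|$. At prices $p$, give the consumer income $I(p)$. Lemma~\ref{lem:search} applies with $M=R+1$. It yields a convex combination $\bar d$ of observed bundles, a point $a=y+t(c-y)$ with $t\in[0,1]$, and a vector $v$ with $|v|\leq1$, such that
\[
\bar d\leq a+rv+\eta\one\leq a+\sigma\one .
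\]
Let $d$ be an observed bundle of lowest utility, and let $p$ be the prices at which it was bought. Since $y$ was affordable,
\begin{equation}\label{eq:chain}
u(a+\sigma\one)\geq u(\bar d)\geq u(d)\geq u(y).
\end{equation}
Also $u(y+\sigma\one)\geq u(y)$, so (a) follows from quasiconcavity.

The planner does not know which observation is $d$, but $v$ nearly reveals $p$. By \eqref{eq:rp} and \eqref{eq:chain},
\[
p\cdot a+r\,p\cdot v+\eta\geq p\cdot\bar d\geq I(p)\geq p\cdot a+r|p| .
\]
Let $\hat p=p/|p|$. As $|p|\geq1/\sqrt m$, we get $\hat p\cdot v\geq1-\kappa^2/2$, and hence $|\hat p-v|\leq\kappa$. Put $g=v+\kappa\one$, so that $\hat p\leq g\leq\hat p+2\kappa\one$. If $u(z)\geq u(a+\sigma\one)$, then $p\cdot z\geq I(p)$ by \eqref{eq:rp} and \eqref{eq:chain}. Therefore
\[
g\cdot z\geq\hat p\cdot z\geq\hat p\cdot c+r\geq g\cdot c-2\kappa mR+r=g\cdot c .
\]
This proves (b). \qed

\subsection{Proof of Theorem~\ref{thm:simple}}

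Let $F'=(1-\eps/2)F$, $T=\lceil3mn\log(2/\eps)\rceil$ and $\sigma=\eps/(2mnT)$. Start with $y=(1-\eps)x$ and $P=F'$, and repeat the following step $T$ times.

Let $c$ be the centroid of $P$. Probe each consumer $i$ from $y_i$ toward $c_i$, obtaining $t_i$ and $g_i$. Let $j$ have the smallest step. Replace every $y_i$ by $y_i+t_j(c_i-y_i)+\sigma\one$, and replace $P$ by $\{z\in P:g_j\cdot z_j\geq g_j\cdot c_j\}$.

After $k$ steps, $y\in F'+s\one$ for some $s\in[0,k\sigma]$. Since $s\one\in(\eps/2)F$, the allocation stays feasible, and the probes may use $R=1$. By Proposition~\ref{prop:probe}(a), no utility ever falls. By (b) and induction, $P$ contains every $z\in F'$ that weakly dominates the current $y$. By Gr\"unbaum's inequality, at the end $\vol P<(\eps/2)^{mn}\vol F$.

Suppose that some $z\in(1-\eps)F$ weakly dominated the final $y$. Then every point of $z+(\eps/2)F$ would lie in $F'$ and weakly dominate $y$. This set would be contained in $P$, contradicting the bound on its volume. So $\rho(y)\geq1-\eps$. Each consumer undergoes $T$ probes of $O(mL)$ experiments each. \qed

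\subsection{Proof of Theorem~\ref{thm:main}}

Set
\[
\delta=\frac{\eps}{2m},\quad \gamma=\frac1{16m},\quad \theta=\frac\gamma{12},\quad \xi=\frac{\gamma}{4(n+1)},\quad \sigma=\frac{\xi\delta}{mT}.
\]
Here $T$ is an integer that will bound the number of trading rounds. We analyze the procedure during its first $T$ rounds, obtain bounds that do not depend on $T$, and choose $T$ in Step~5.

\paragraph{Step 1: What the planner maintains.}
Treat the production sector as agent $0$, whose bundle is the negative of output. Define
\[
U_0=-(1-\eps/2)\Omega+\R^m_+,\qquad U_i=\{z\in\R^m_+:u_i(z)\geq u_i(y_i)\}\quad(i\geq1),
\]
where $y_i$ is the current bundle of agent $i$. The planner knows $y_0,\dots,y_n$ and closed convex sets $O_0,\dots,O_n$ with $O_i+\R^m_+=O_i$. They satisfy
\begin{equation}\label{eq:inv}
y_i\in U_i\subseteq O_i\ \text{ for all } i,\qquad \sum_{i=0}^ny_i=s\one\ \text{ with }\ 0\leq s\leq(n+1)T\sigma\leq\delta .
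\end{equation}
Initially $y_i=(1-\eps)x_i$ and $O_i=\R^m_+$ for consumers, while $y_0=-\sum_{i\geq1}y_i$ and $O_0=-\one+\R^m_+$. Only trading rounds change these objects. Step~4 shows that a round preserves \eqref{eq:inv}, lowers no utility, and can only shrink the sets $O_i$.

Since $\delta\one\in(\eps/2)\Omega$, condition \eqref{eq:inv} and free disposal imply that $(y_1,\dots,y_n)$ is feasible. In particular $y_i\in[-1,1]^m$ for all $i\geq0$.

Let $S=\sum_{i=0}^nO_i$. This set is convex and is contained in $-\one+\R^m_+$. It is closed because the $O_i$ are bounded below. Suppose that $-\delta\one\notin S$. Since $S+\R^m_+=S$, there is $p\in\Delta$ with $p\cdot v\geq-\delta$ for all $v\in S$. Let $\pi=\max_{\omega\in\Omega}p\cdot\omega$, so that $\pi\geq1/m$. If $z$ weakly dominates $y$, then $\sum_{i\geq1}z_i-(1-\eps/2)\omega\in S$ for every $\omega\in\Omega$. Hence
\[
\sum_{i\geq1}p\cdot z_i\geq(1-\eps/2)\pi-\delta\geq(1-\eps)\pi ,
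\]
which is \eqref{eq:support}. So it suffices to reach a state in which $-\delta\one\notin S$.

\paragraph{Step 2: Epochs.}
The procedure runs in \emph{epochs}. Before each epoch it checks whether $-\delta\one\in S$, and stops if not. Otherwise the symmetric convex set $N=S\cap(-S)$ satisfies
\[
[-\delta,\delta]^m\subseteq N\subseteq[-1,1]^m .
\]
Let $b_i$, $O^0_i$, $S^0$ and $N^0$ be the values of $y_i$, $O_i$, $S$ and $N$ at the start of the epoch. Choose $e^1,\dots,e^m\in N^0$ to maximize the absolute value of their determinant, and put $e^{m+k}=-e^k$. From now on $k$ ranges over $1,\dots,2m$. By Cramer's rule, the coordinates of any point of $N^0$ in this basis lie in $[-1,1]$.

Let $\|\cdot\|$ be the $\ell_1$ norm in this basis, $E$ its unit ball, and $\|h\|_*=\max_kh\cdot e^k$ the dual norm. Then $E\subseteq N^0\subseteq mE$, so
\begin{equation}\label{eq:norm}
\max_j|v_j|\leq\|v\|\leq\frac m\delta\max_j|v_j|,\qquad\text{and in particular}\quad\|\sigma\one\|\leq\xi/T .
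\end{equation}

\begin{lemma}\label{lem:spread}
Suppose that $z_i,z'_i\in O^0_i$ for $i=0,\dots,n$, and that $Z=\sum_iz_i$ and $Z'=\sum_iz'_i$ lie in $N^0$. Then $\sum_i\|z_i-z'_i\|\leq4m$.
\end{lemma}

\begin{proof}
Let $D$ be the sum of $z_i-z'_i$ over any set of agents. Both $Z'+D$ and $-Z'$ lie in $S^0$, so $D/2\in S^0$. Both $Z-D$ and $-Z$ lie in $S^0$, so $-D/2\in S^0$. Thus $D\in2N^0$, and its coordinates in the basis lie in $[-2,2]$. For each coordinate, apply this to the agents for whom that coordinate of $z_i-z_i'$ is positive, and then to the rest.
\end{proof}

Each agent has a \emph{weight}. At the start of the epoch $w_0=9m$, and $w_i=9m/n$ for consumers. Weights only increase during the epoch, so $\xi\leq w_i/2$ always. We write $w(J)=\sum_{i\in J}w_i$, and
\[
B_i=b_i+w_iE,\qquad C_i=O_i\cap B_i .
\]
A round either leaves $y_i$ unchanged, or replaces it by $\sigma\one$ plus a convex combination of $y_i$ and points of $B_i$. By \eqref{eq:norm},
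\begin{equation}\label{eq:near}
\|y_i-b_i\|\leq w_i+\xi .
\end{equation}

Agent $i$ is \emph{active} if $O_i$ meets $b_i+\frac12w_iE$. Let $A$ be the set of active agents. Agent $i$ is \emph{displaced} if $\|y_i-b_i\|>w_i/2$. Every inactive agent is displaced. By Lemma~\ref{lem:spread}, applied to $y$ and $b$, the displaced agents weigh at most $8m$ in total. So agent $0$ is always active, and the active consumers weigh at least $m$.

For $i\in A$, let $f_i(h)=\max_{z\in C_i}h\cdot(z-y_i)$. Consider the condition
\begin{equation}\label{eq:test}
\sum_{i\in A}f_i(h)\geq\gamma\|h\|_*\quad\text{for all }h\in\R^m .
\end{equation}
It says that the active agents can absorb any imbalance of norm at most $\gamma$. The epoch repeats the following:
\begin{enumerate}
\item If $e^k/(2m)\notin S$ for some $k$, end the epoch.
\item Otherwise, if \eqref{eq:test} fails, reweight (Step~3).
\item Otherwise, hold a trading round (Step~4).
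\end{enumerate}

\begin{lemma}\label{lem:epochs}
There are at most $1+m\log_2(1/\delta)$ epochs.
\end{lemma}

\begin{proof}
It suffices to show that $\vol N\leq\frac12\vol N^0$ when an epoch ends. We may assume that $N$ is nonempty. Some unit vector $\nu$ separates $e^k/(2m)$ from $N$. Let $a=\max_{v\in N^0}\nu\cdot v$. By symmetry, $N$ lies in the part of $N^0$ where $|\nu\cdot v|\leq a/(2m)$.

Let $\lambda$ be the $(m-1)$-dimensional volume of the section $N^0\cap\nu^\perp$. By symmetry and the Brunn--Minkowski inequality, no parallel section is larger. So $\vol N\leq a\lambda/m$. On the other hand, $N^0$ contains two cones of height $a$ over this section, so $\vol N^0\geq2a\lambda/m$.
\end{proof}

\paragraph{Step 3: Reweighting.}
Choose $h$ with $\|h\|_*=1$ and $\sum_Af_i(h)<\gamma$. Let $J$ consist of the displaced agents, together with the active agents for whom $f_i(h)>\gamma w_i/(8m)$. Double the weight of every agent in $J$.

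\begin{lemma}\label{lem:weights}
An epoch has at most $128m^3\lceil\log_2n\rceil$ reweightings. The total weight never exceeds $W=18m+3072m^4\lceil\log_2n\rceil$.
\end{lemma}

\begin{proof}
Consider one reweighting, with all quantities taken just before the doubling. We first show that $f_i(h)\geq-4\xi$ for $i\in A$. Take $z\in O_i$ with $\|z-b_i\|\leq w_i/2$. By \eqref{eq:near}, the point $y_i+(2\xi/w_i)(z-y_i)$ lies in $C_i$ and is within $4\xi$ of $y_i$. This proves the claim. Writing $f_i^+=\max\{f_i(h),0\}$, we conclude that
\[
\sum_{i\in A}f_i^+\leq\gamma+4(n+1)\xi=2\gamma .
\]
Hence $w(J)\leq8m+16m=24m$. So the second assertion follows from the first.

Fix any finite number of reweightings in the epoch. At the last of them the epoch had not ended. So for each $k$ there were points $z^k_i\in O_i$ with $\sum_iz^k_i=e^k/(2m)$. These points also belong to the sets $O_i$ at all earlier times. Put $r^k_i=\|z^k_i-b_i\|$. Lemma~\ref{lem:spread} gives $\sum_ir^k_i\leq4m$.

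At any one of these reweightings, choose $k$ with $h\cdot e^k=1$, and let $J'=\{i\in J:r^k_i>w_i/2\}$. We bound $h\cdot(z^k_i-y_i)$ in three cases.
\begin{itemize}
\item If $i\in J'$, it is at most $r^k_i+w_i+\xi\leq4r^k_i$.
\item If $i\in J\setminus J'$, then $i$ is active and $z^k_i\in C_i$. So it is at most $f_i^+$.
\item If $i\notin J$, then $i$ is not displaced, so $C_i$ contains every point of the segment $[y_i,z^k_i]$ within $w_i/2$ of $y_i$. So it is at most
\[
f_i(h)\max\Big\{1,\frac{2\|z^k_i-y_i\|}{w_i}\Big\}\leq f_i^++\frac\gamma{4m}\|z^k_i-y_i\| .
\]
\end{itemize}
By Lemma~\ref{lem:spread}, $\sum_i\|z_i^k-y_i\|\leq4m$. Also $1/(2m)=8\gamma$ and $\|s\one\|\leq\gamma$. Summing over agents,
\[
7\gamma\leq\sum_ih\cdot(z^k_i-y_i)\leq4\sum_{i\in J'}r^k_i+3\gamma .
\]
Thus $\sum_{i\in J'}r^k_i\geq\gamma$.

Charge $r^k_i$ to the pair $(i,k)$ for each $i\in J'$. Whenever a pair is charged, $w_i<2r^k_i\leq8m$, and $w_i$ is then doubled. As $w_i$ starts at $9m/n$ or more, each pair is charged at most $\lceil\log_2n\rceil$ times. The total charge is therefore at most $8m^2\lceil\log_2n\rceil$, while each reweighting contributes at least $\gamma$.
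\end{proof}

\paragraph{Step 4: Trading rounds.}
A round begins by choosing $2m$ targets for each active agent. For $i\in A$, define
\[
\Lambda_i(h)=w_i\log\left(\frac1{\vol B_i}\int_{C_i}\exp\Big(\frac{h\cdot(z-y_i)}{w_i}\Big)\,dz\right),
\]
and let
\[
\Psi_k(h)=\sum_{i\in A}\Lambda_i(h)-\frac\gamma2\,h\cdot e^k .
\]
An active agent has a point $z\in O_i$ within $w_i/2$ of $b_i$. By \eqref{eq:norm}, $C_i$ contains the cube $z+[0,w_i\delta/(2m)]^m$, and $\vol B_i\leq(2w_i)^m$. Hence
\begin{equation}\label{eq:vol}
-w_im\log(4m/\delta)\leq\Lambda_i(0)\leq0 .
\end{equation}
Set
\[
H=\frac{4mW}\gamma\log\frac{8W}\gamma,\qquad G=mW\log\frac{32mW}{\gamma\delta}.
\]

\begin{lemma}\label{lem:targets}
If \eqref{eq:test} holds, then each $\Psi_k$ has a minimizer $h^k$. Moreover $\|h^k\|_*\leq H$ and $-G\leq\Psi_k(h^k)\leq0$.
\end{lemma}

\begin{proof}
Let $\alpha=\gamma/(8W)$, and let $z^*$ maximize $h\cdot z$ on $C_i$. The diameter of $C_i$ is at most $2w_i$. Restricting the integral to $z^*+\alpha(C_i-z^*)$ gives
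\[
\Lambda_i(h)\geq\Lambda_i(0)+f_i(h)-2\alpha w_i\|h\|_*-mw_i\log(1/\alpha).
\]
Summing and using \eqref{eq:test},
\[
\Psi_k(h)\geq\Psi_k(0)+\frac\gamma4\|h\|_*-mW\log(1/\alpha).
\]
The lemma follows from this inequality and \eqref{eq:vol}.
\end{proof}

Let $\mu^k_i$ be the probability measure on $C_i$ with density proportional to $\exp(h^k\cdot z/w_i)$. Its mean $c^k_i\in C_i$ is the $k$th \emph{target} of agent $i$. The first-order condition at $h^k$ reads
\begin{equation}\label{eq:foc}
\sum_{i\in A}(c^k_i-y_i)=\frac\gamma2e^k .
\end{equation}
All targets lie in $[-R,R]^m$, where $R=1+W$, and those of consumers are nonnegative.

A target $c$ of agent $0$ can be \emph{tested} with $O(m\log(2R/\sigma))$ supply experiments, as follows. If $\omega$ is supplied at $p$, then $d=-(1-\eps/2)\omega$ minimizes $p\cdot z$ on $U_0$. Run the search of Lemma~\ref{lem:search} on these vectors, with $C=\{c\}$, $M=R+1$ and $\eta=\sigma$. If some answer has $p\cdot d>p\cdot c$, stop and \emph{reject} $c$. The cut $\{z:p\cdot z\geq p\cdot c\}$ then contains $U_0$. If this never happens, the lemma shows that $c+\sigma\one\in U_0$.

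The round now has five parts.

\emph{(i)} Test the targets of agent $0$. If one is rejected, intersect $O_0$ with its cut and end the round.

\emph{(ii)} Call an active consumer \emph{light} if $w_i<\theta$, and \emph{heavy} otherwise. Probe each light consumer from $y_i$ toward each of his targets. Let $\tau_i$ be the smallest of the $2m$ steps, attained at the target with index $k(i)$.

If the light consumers weigh at least $\theta$ in total, list them in increasing order of $\tau_i$. Let $\Gamma$ be the shortest initial segment of weight at least $\theta$, and put $\tau=\max_{i\in\Gamma}\tau_i$. Otherwise, let $\Gamma$ consist of all light consumers and put $\tau=1$. In both cases $w(\Gamma)<2\theta$. Also $\tau_i\leq\tau$ for $i\in\Gamma$, and $\tau_i\geq\tau$ for light $i\notin\Gamma$.

\emph{(iii)} For $i\in\Gamma$, put $z_i=y_i+(\tau_i/\tau)(c^{k(i)}_i-y_i)$, reading $0/0$ as $0$. By \eqref{eq:foc},
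\[
v^k:=\sum_{i\in\Gamma}(z_i-y_i)+\sum_{i\in A\setminus\Gamma}(c^k_i-y_i)=\frac\gamma2e^k+\sum_{i\in\Gamma}(z_i-c^k_i).
\]
By \eqref{eq:near}, the last sum has norm at most $3w(\Gamma)<\gamma/2$. So $\max_kh\cdot v^k\geq0$ for every $h$, and some convex combination $\sum_k\lambda_kv^k$ is zero. Put $z_i=\sum_k\lambda_kc^k_i$ for $i\in A\setminus\Gamma$. Then
\begin{equation}\label{eq:balance}
\sum_{i\in A}(z_i-y_i)=0 .
\end{equation}

\emph{(iv)} Probe each heavy consumer from $y_i$ toward $z_i$. Let $t$ be the smallest among $\tau$ and the steps of these probes. For every $i\in A$, replace $y_i$ by $y_i+t(z_i-y_i)+\sigma\one$.

\emph{(v)} If some heavy consumer $j$ has step $t$, intersect $O_j$ with his cut. Otherwise, for each $i\in\Gamma$, intersect $O_i$ with the cut from his probe toward $c^{k(i)}_i$.

\medskip
Say that agent $i$ is \emph{cut} in the round if, for some $k$ and some $g\neq0$, the new $O_i$ lies in $\{z:g\cdot z\geq g\cdot c^k_i\}$.

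\begin{lemma}\label{lem:round}
A round lowers no consumer's utility and preserves \eqref{eq:inv}. The active agents that it cuts weigh at least $\theta$ in total.
\end{lemma}

\begin{proof}
If the round ends in (i), this is clear because $w_0\geq\theta$. Suppose that it does not.

A heavy consumer, or one in $\Gamma$, moves along a probed segment by no more than its step. By Proposition~\ref{prop:probe}(a), he is not hurt. For a light consumer outside $\Gamma$ we have $t\leq\tau_i$. So each bundle $y_i+t(c^k_i-y_i)+\sigma\one$ is at least as good as $y_i$, and his new bundle is a convex combination of these. The new bundle of agent $0$ is a convex combination of $y_0+\sigma\one$ and the points $c^k_0+\sigma\one$, all of which lie in $U_0$. By \eqref{eq:balance}, the sum of all bundles increases by $|A|\sigma\one$.

Suppose that a heavy consumer $j$ has step $t$. By Proposition~\ref{prop:probe}(b), his cut $\{z:g\cdot z\geq g\cdot z_j\}$ contains the new $U_j$. Since $z_j$ is a convex combination of his targets, $g\cdot z_j\geq g\cdot c^k_j$ for some $k$. So $j$ is cut, and $w_j\geq\theta$.

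Otherwise $t=\tau$, and every heavy consumer has a step greater than $\tau$. If $w(\Gamma)<\theta$, then $\Gamma$ contains all light consumers and $\tau=1$, so there are no heavy consumers. This is impossible, since the active consumers weigh at least $m$. Hence $w(\Gamma)\geq\theta$. Each $i\in\Gamma$ has moved to $y_i+\tau_i(c^{k(i)}_i-y_i)+\sigma\one$. By Proposition~\ref{prop:probe}(b), his cut contains the new $U_i$, and he is cut.

All cuts have nonnegative normals, so $O_i+\R^m_+=O_i$ is preserved.
\end{proof}

\paragraph{Step 5: Counting.}
A \emph{stage} is a maximal sequence of rounds in one epoch with no reweighting between them. Let $V=m\log(4m/\delta)+3H$.

\begin{lemma}\label{lem:stage}
A stage has at most $1+\frac3\theta\big(2mG+2mH+8m(2mV+1)\big)$ rounds.
\end{lemma}

\begin{proof}
At the start of each round, let $\Phi=\sum_k\min_h\Psi_k(h)$. By Lemma~\ref{lem:targets}, $-2mG\leq\Phi\leq0$. Compare two consecutive rounds of the stage, using primes for the second. The balls $B_i$ are unchanged, so $A'\subseteq A$ and $C'_i\subseteq C_i$. We have $\Phi'\leq\sum_k\Psi'_k(h^k)$. We pass from $\Psi_k(h^k)$ to $\Psi'_k(h^k)$ by three changes.

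First, replace $y$ by $y'$. This adds $-h^k\cdot\sum_{i\in A}(y'_i-y_i)$, which is at most $H(n+1)\|\sigma\one\|\leq H/T$.

Second, delete the terms with $i\in A\setminus A'$. By \eqref{eq:near}, $\|z-y'_i\|\leq3w_i$ for $z\in C_i$. Together with \eqref{eq:vol}, this shows that each deleted term is at least $-Vw_i$.

Third, replace $C_i$ by $C'_i$ for $i\in A'$. This adds $w_i\log\mu^k_i(C'_i)\leq0$. If $i$ was cut, then for some $k$ this quantity is at most $-w_i/3$, by Gr\"unbaum's inequality for $\mu^k_i$.

By Lemma~\ref{lem:round}, the cut agents in $A'$ weigh at least $\theta-w(A\setminus A')$. Therefore
\[
\Phi'\leq\Phi-\frac\theta3+\frac{2mH}T+(2mV+1)\,w(A\setminus A').
\]
Within a stage an inactive agent stays inactive, and the inactive agents weigh at most $8m$. Summing over the stage proves the lemma.
\end{proof}

We have $W=O(m^4L)$, and each of $G$, $H$ and $V$ is $O(m^6L^2)$. By Lemma~\ref{lem:stage}, a stage has $O(m^9L^2)$ rounds. By Lemma~\ref{lem:weights}, an epoch has $O(m^3L)$ stages. By Lemma~\ref{lem:epochs}, there are $O(mL)$ epochs. None of these bounds depends on $T$.

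Choose $T=O(m^{13}L^4)$ larger than their product. Then the procedure cannot complete $T$ rounds. Since the epochs and reweightings are also finite in number, it stops with $-\delta\one\notin S$. With this $T$ we have $\log(mR/\sigma)=O(L)$, so a probe or a test takes $O(mL)$ experiments. Each agent undergoes at most $2m$ of them per round, for a total of $O(m^{15}L^5)$ experiments. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $\beta=24\eps\leq1/6$, and normalize prices to lie in $\Delta$. For $q\in\Delta$, let \emph{economy $q$} be the one in which both consumers have utility $q\cdot z$. At prices $p$, each spends all his income on the first good that maximizes $q_j/p_j$. Call this maximum $M(p)$.

We claim that in economy $q$ the procedure must use some $p$ with $M(p)\leq1+4\beta$. Suppose that it does not. For $a\in[\frac14,\frac34]^m$ with $q\cdot a=\frac12$, define the concave, homogeneous utility
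\[
u^a(z)=q\cdot z+\beta\min_jz_j/a_j .
\]
At each $p$ that is used, $M(p)p-q$ is nonnegative and its coordinates sum to more than $4\beta$. Hence $M(p)\,p\cdot a\geq\frac12+\beta$. Write any bundle as $z=ta+z'$, with $t=\min_jz_j/a_j$ and $z'\geq0$. Then
\[
u^a(z)=t(\tfrac12+\beta)+q\cdot z'\leq M(p)\,p\cdot z .
\]
The observed bundle attains this bound, so $u^a$ rationalizes the data. The output $y$ must therefore be an $\eps$-solution for any pair of such utilities, as well as for economy $q$. The latter requirement and feasibility give $q\cdot y_i\leq(1+\eps)/2$ for both consumers.

Choose a good $j$ with $q_j\leq\frac12$. Let $a_j=\frac34$, and give the other coordinates of $a$ the common value in $[\frac14,\frac12]$ that makes $q\cdot a=\frac12$. Let $a'=\one-a$. Some consumer, say the first, has $y_{1j}\leq\frac12$. Give him utility $u^a$, and give the second $u^{a'}$. Using $\beta\leq1/6$ and $\min_lz_l/a'_l\leq2q\cdot z$,
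\begin{align*}
u^a(y_1)&\leq\tfrac{1+\eps}2+\tfrac23\beta\leq u^a\big((1+\eps-\tfrac\beta2)a\big),\\
u^{a'}(y_2)&\leq(1+2\beta)\,q\cdot y_2\leq u^{a'}\big((1+\eps)a'\big).
\end{align*}
The two bundles on the right sum to at most $(1+\eps-\beta/8)\one=(1-2\eps)\one$. So $\rho(y)\leq1-2\eps$, a contradiction. This proves the claim.

For given $p$, the set of $q\in\Delta$ with $q\leq(1+4\beta)p$ is contained in $(1+4\beta)p-4\beta\Delta$. It occupies at most a fraction $(96\eps)^{m-1}$ of $\Delta$. So, across all the economies $q$, the procedure uses at least $(96\eps)^{-(m-1)}$ distinct price vectors in demand experiments. A nonadaptive procedure uses at most $T$. In general each demand experiment has at most $m$ possible answers, and each supply experiment has one, so the procedure uses at most $1+m+\dots+m^{T-1}\leq m^T$. \qed

\subsection{Proof of Theorem~\ref{thm:measure}}

For convenience, use units in which $\Omega=[0,20]^2$. Let $x_1=(6,1)$ and $x_2=(14,19)$. The second consumer values a bundle $z=(a,b)$ at $3a+b$. Choose $\eta>0$ with $2(T+1)\sqrt\eta<1$. For $p\in[1,3]$ and $s\in\R$, put
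\[
e(p,s)=8p-p^2+\eta(s-\tfrac12)-\max\{1-s,0\}\max\{p-2,0\}.
\]
This function is concave in $p$, and is an increasing bijection of $\R$ in $s$. Let $v_p(z)$ be the value of $s$ that solves $e(p,s)=pa+b$. The first consumer has the admissible utility $u=\min_{p\in[1,3]}v_p$.

We have $u(x_1)=\frac12$, with the minimum attained at $p=1$. The line $1.5p+10$ is tangent to $e(\cdot,\frac12)$ at $p=3$, so $u(1.5,10)=\frac12$ too. Let $r=75.5/80$. Out of the aggregate $r(20,20)$, give $(1.5,10)$ to the first consumer. The remainder is worth $61$ to the second consumer, as is $x_2$. Hence $\rho(x)\leq75.5/80$.

Now take any $T$ observations. For a bundle $z$, the set
\[
P(z)=\{p\in[1,3]:v_p(z)\leq1\}=\{p\in[1,3]:p^2+(a-8)p+b\leq\eta/2\}
\]
is a closed interval, possibly empty. If $u(z)\geq0$, the quadratic is at least $-\eta/2$ on $[1,2]$, so $P(z)\cap[1,2]$ has length at most $2\sqrt\eta$. We can therefore choose $1<p_1<p_2<2$ such that $[p_1,p_2]$ misses $P(x_1)$, and misses $P(d)$ for every bundle $d$ bought by the first consumer with $u(d)\geq0$.

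Let $\phi$ be an increasing homeomorphism of $\R$ that is the identity outside $(0,1)$ and has $\phi(\frac12)=0.9$. Let $\phi_p$ equal $\phi$ for $p\leq p_1$, equal the identity for $p\geq p_2$, and interpolate linearly in between. Then $u'=\min_p\phi_p\circ v_p$ is admissible. It equals $u$ where $u\notin(0,1)$, and takes values in $(0,1)$ elsewhere.

We check that $u'$ rationalizes the first consumer's choices. If $u(d)\notin(0,1)$, this follows from the last sentence. If $u(d)\in(0,1)$, then $P(d)$ lies on one side of $[p_1,p_2]$. So near $d$ the function $u'$ equals either $\phi\circ u$ or $u$, and $d$ is a local maximizer of $u'$ on its budget set. It is then a global maximizer. Otherwise, by continuity, some strictly better bundle would cost less than $d$. A small move toward that bundle, with the savings spent on all goods, would be a local improvement.

Finally, $1\in P(x_1)$, so $u'(x_1)=0.9$. Any bundle with $u'\geq0.9$ satisfies $3a+b\geq e(3,0.9)\geq14.9$. Valuing bundles at prices $(3,1)$, we find that under $u'$
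\[
\rho(x)\geq\frac{14.9+61}{80}=\frac{75.5}{80}+\frac1{200}.
\]
This completes the proof. \qed

\begin{thebibliography}{99}\small

\bibitem[Afriat(1967)]{afriat} Afriat, S. N. (1967): ``The construction of utility functions from expenditure data,'' \emph{International Economic Review}, 8, 67--77.

\bibitem[Anagnostides et al.(2025)]{afsz} Anagnostides, I., G. Farina, T. Sandholm, and B. H. Zhang (2025): ``A polynomial-time algorithm for variational inequalities under the Minty condition,'' arXiv:2504.03432.

\bibitem[Balcan et al.(2014)]{balcan} Balcan, M.-F., A. Daniely, R. Mehta, R. Urner, and V. V. Vazirani (2014): ``Learning economic parameters from revealed preferences,'' arXiv:1407.7937.

\bibitem[Bei et al.(2015)]{bgh} Bei, X., J. Garg, and M. Hoefer (2015): ``Ascending-price algorithms for unknown markets,'' arXiv:1507.04925.

\bibitem[Caplin and Nalebuff(1991)]{cn} Caplin, A., and B. Nalebuff (1991): ``Aggregation and social choice: A mean voter theorem,'' \emph{Econometrica}, 59, 1--23.

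\bibitem[Chambers and Echenique(2021)]{ce} Chambers, C. P., and F. Echenique (2021): ``Empirical welfare economics,'' arXiv:2108.03277.

\bibitem[Clarkson(1995)]{clarkson} Clarkson, K. L. (1995): ``Las Vegas algorithms for linear and integer programming when the dimension is small,'' \emph{Journal of the ACM}, 42, 488--499.

\bibitem[Debreu(1951)]{debreu} Debreu, G. (1951): ``The coefficient of resource utilization,'' \emph{Econometrica}, 19, 273--292.

\bibitem[Dr\`eze and de la Vall\'ee Poussin(1971)]{ddvp} Dr\`eze, J. H., and D. de la Vall\'ee Poussin (1971): ``A t\^atonnement process for public goods,'' \emph{Review of Economic Studies}, 38, 133--150.

\bibitem[Ehtamo et al.(2001)]{ehtamo} Ehtamo, H., E. Kettunen, and R. P. H\"am\"al\"ainen (2001): ``Searching for joint gains in multi-party negotiations,'' \emph{European Journal of Operational Research}, 130, 54--69.

\bibitem[Foley(1994)]{foley} Foley, D. K. (1994): ``A statistical equilibrium theory of markets,'' \emph{Journal of Economic Theory}, 62, 321--345.

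\bibitem[Gr\"unbaum(1960)]{grunbaum} Gr\"unbaum, B. (1960): ``Partitions of mass-distributions and of convex bodies by hyperplanes,'' \emph{Pacific Journal of Mathematics}, 10, 1257--1261.

\bibitem[Gupta et al.(2025)]{gupta} Gupta, K., S. Murthy, M. O. Karabag, U. Topcu, and D. Fridovich-Keil (2025): ``Cooperative bargaining games without utilities: Mediated solutions from direction oracles,'' arXiv:2505.14817.

\bibitem[Ji et al.(2017)]{jmt} Ji, Z., R. Mehta, and M. Telgarsky (2017): ``Social welfare and profit maximization from revealed preferences,'' arXiv:1711.02211.

\bibitem[K\"ubler et al.(2021)]{kmp} K\"ubler, F., R. Malhotra, and H. Polemarchakis (2021): ``Exact inference from finite market data,'' arXiv:2107.07294.

\bibitem[Lange(1936)]{lange} Lange, O. (1936): ``On the economic theory of socialism: Part one,'' \emph{Review of Economic Studies}, 4, 53--71.

\bibitem[Lee and Sidford(2014)]{ls} Lee, Y. T., and A. Sidford (2014): ``Path finding methods for linear programming,'' \emph{Proceedings of the 55th IEEE Symposium on Foundations of Computer Science}, 424--433.

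\bibitem[Levin(1965)]{levin} Levin, A. Yu. (1965): ``On an algorithm for the minimization of convex functions,'' \emph{Soviet Mathematics Doklady}, 6, 286--290.

\bibitem[Lov\'asz and Vempala(2007)]{lv} Lov\'asz, L., and S. Vempala (2007): ``The geometry of logconcave functions and sampling algorithms,'' \emph{Random Structures and Algorithms}, 30, 307--358.

\bibitem[Macbeath(1952)]{macbeath} Macbeath, A. M. (1952): ``A theorem on non-homogeneous lattices,'' \emph{Annals of Mathematics}, 56, 269--293.

\bibitem[Malinvaud(1967)]{malinvaud} Malinvaud, E. (1967): ``Decentralized procedures for planning,'' in \emph{Activity Analysis in the Theory of Growth and Planning}, ed. by E. Malinvaud and M. O. L. Bacharach, Macmillan.

\bibitem[Mas-Colell(1977)]{mas77} Mas-Colell, A. (1977): ``The recoverability of consumers' preferences from market demand behavior,'' \emph{Econometrica}, 45, 1409--1430.

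\bibitem[Mas-Colell(1978)]{mas78} Mas-Colell, A. (1978): ``On revealed preference analysis,'' \emph{Review of Economic Studies}, 45, 121--131.

\bibitem[Nemirovski et al.(2010)]{nor} Nemirovski, A., S. Onn, and U. G. Rothblum (2010): ``Accuracy certificates for computational problems with convex structure,'' \emph{Mathematics of Operations Research}, 35, 52--78.

\bibitem[Newman(1965)]{newman} Newman, D. J. (1965): ``Location of the maximum on unimodal surfaces,'' \emph{Journal of the ACM}, 12, 395--398.

\bibitem[Paes Leme and Wong(2015)]{plw} Paes Leme, R., and S. C. Wong (2015): ``Computing Walrasian equilibria: Fast algorithms and structural properties,'' arXiv:1511.04032.

\bibitem[Papadimitriou and Yannakakis(2010)]{py} Papadimitriou, C. H., and M. Yannakakis (2010): ``An impossibility theorem for price-adjustment mechanisms,'' \emph{Proceedings of the National Academy of Sciences}, 107, 1854--1859.

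\bibitem[Smale(1976)]{smale} Smale, S. (1976): ``Exchange processes with price adjustment,'' \emph{Journal of Mathematical Economics}, 3, 211--226.

\bibitem[Uzawa(1962)]{uzawa} Uzawa, H. (1962): ``On the stability of Edgeworth's barter process,'' \emph{International Economic Review}, 3, 218--232.

\bibitem[Varian(1982)]{varian} Varian, H. R. (1982): ``The nonparametric approach to demand analysis,'' \emph{Econometrica}, 50, 945--973.

\end{thebibliography}
\end{document}
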